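\documentclass[a4paper,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\pcore}{\operatorname{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\ON}{\textup{O'N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
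\newcommand{\cW}{\mathcal{W}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Simple fusion systems on $2$-groups of $2$-rank $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
We show that a reduced fusion system on a $2$-group of $2$-rank $3$ is the fusion system of $G_2(q)$ with $q$ odd, of $M_{12}$ or of the O'Nan group. So far such classifications were known for $2$-rank $2$, for sectional rank at most $4$ and for order at most $2^{10}$. It follows that the Benson--Solomon systems have the least possible $2$-rank among the simple exotic fusion systems at the prime $2$.
\end{abstract}

\section{Introduction}

A saturated fusion system is called \emph{exotic} if it is not induced by a finite group on one of its Sylow subgroups. For odd primes, simple exotic systems exist already on groups without an elementary abelian subgroup of order $p^3$ (see \cite{RV}). For $p=2$ the only known simple examples are the Benson--Solomon systems \cite{LO}, which live on groups of $2$-rank $4$. A long-standing conjecture says that there are no others (see the introduction of \cite{BGLB}). In this paper we prove the conjecture for all groups of smaller $2$-rank, i.\,e. for all $2$-groups which do not contain $C_2^4$.

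The simple fusion systems on groups of $2$-rank $2$ were determined by Craven and Glesser \cite{CG}. Oliver \cite{Oliver} went on to classify the reduced systems on groups of sectional rank at most $4$. With the help of computers, Andersen, Oliver and Ventura \cite{AOVsmall} treated all groups of order at most $2^9$, and Burrell, Gautam, Lynd and van Beek \cite{BGLB} recently reached order $2^{10}$. These results leave infinitely many groups of $2$-rank $3$ uncovered. For instance, a direct product of three quaternion groups has $2$-rank $3$ and sectional rank $6$.

The corresponding problem for finite simple groups was solved by Stroth \cite{Stroth}, with contributions by Alperin \cite{Alperin} and O'Nan \cite{ONan}, who met a new sporadic group along the way. Their theorems do not exclude exotic systems, so a purely local argument is required. We prove the following: if $\cF$ is a fusion system on a $2$-group $S$ of $2$-rank $3$ and $\pcore_2(\cF)=1$, then $S$ has sectional rank at most $4$ or order at most $2^9$ (Theorem~\ref{bound}). The proof uses neither computers nor any classification of simple groups, and the O'Nan group shows that $2^9$ cannot be lowered. Together with \cite{Oliver,AOVsmall} this yields the list of all reduced systems in Theorem~\ref{main}. We do not treat systems with $\pcore_2(\cF)\ne1$, since the $2$-rank can grow on passing to a quotient.

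In Section~2 we find a normal four-subgroup $U$ whose centralizer has an automorphism of order $3$. A similar configuration is the starting point for $2$-rank $2$ in \cite{ABG}. In Section~3 we study a second conjugate of $U$ with a normalizer as large as possible. The last section contains consequences for exotic systems and for finite groups.

All groups are finite unless they are lattices, and fusion systems are understood to be saturated. Maps act on the right, $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}x^y$. The \emph{$2$-rank} of a $2$-group $S$ is the largest $k$ such that $C_2^k$ embeds in $S$. The \emph{sectional rank} $r(S)$ is the least $k$ such that every subgroup of $S$ can be generated by $k$ elements. We write $\Omega(S)$ for the subgroup generated by the involutions. A fusion system $\cF$ is \emph{reduced} if $\pcore_2(\cF)=1$ and $\pcore^2(\cF)=\pcore^{2'}(\cF)=\cF$. Every simple system on a $2$-group of order greater than $2$ is reduced. Our general reference is \cite{AKO}.

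\section{General results}

Let $\cF$ be a fusion system on a $2$-group $S$. Besides the extension axiom we need the following facts from Part~I of \cite{AKO}.
\begin{enumerate}[(F1)]
\item (Alperin's Fusion Theorem) $\cF$ is generated by the groups $\Aut_\cF(R)$ where $R=S$ or $R$ is essential. An essential subgroup $R$ is proper, fully normalized and centric, and $\pcore_2(\Aut_\cF(R))=\Inn(R)$.
\item If $R$ is $\cF$-conjugate to a fully normalized subgroup $R_1$, then some morphism $\N_S(R)\to S$ maps $R$ onto $R_1$.
\item A strongly closed abelian subgroup is normal in $\cF$.
\end{enumerate}
We use coprime action without comment. By the Chevalley--Warning Theorem, a quadratic map $\mathbb{F}_2^d\to\mathbb{F}_2^e$ without nontrivial zeros satisfies $d\le2e$. If $S$ has $2$-rank $3$ and $C_2^3\cong E\le S$, then every involution in $\C_S(E)$ lies in $E$. This will be applied very often to the subgroup provided by the next theorem.

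\begin{Theorem}[MacWilliams \cite{MacW}]\label{macw}
A $2$-group $S$ with $r(S)\ge5$ has a normal subgroup isomorphic to $C_2^3$.
\end{Theorem}

For $R\le S$ let $V_R:=\Omega(\Z(R))$. We denote by $\cR$ the set of $\cF$-essential subgroups $R$ such that $\C_S(V_R)=R$ and $\Aut_\cF(R)$ induces a group isomorphic to $S_3$ on $V_R$.

\begin{Lemma}\label{gen}
If $S$ has $2$-rank at most $3$, then $\cF$ is generated by $\C_\cF(V_S)$, $\Aut_\cF(S)$ and the groups $\Aut_\cF(R)$ with $R\in\cR$.
\end{Lemma}
\begin{proof}
Let $\cF_0$ be the subcategory generated by these morphisms and their restrictions. If $\cF_0\ne\cF$, choose an essential subgroup $R$ of maximal order such that $\Gamma_1:=\Aut_{\cF_0}(R)$ is smaller than $\Gamma:=\Aut_\cF(R)$. By (F1), all morphisms defined on larger subgroups lie in $\cF_0$. Hence $\N_\Gamma(T)\le\Gamma_1$ whenever $\Inn(R)<T\le\Aut_S(R)$, by the extension axiom. Since $V_S\le V_R$, also $\Gamma_0:=\C_\Gamma(V_R)\le\Gamma_1$.

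The Frattini argument now forces $\Gamma_0\cap\Aut_S(R)=\Inn(R)$. Thus $R$ is selfnormalizing in $\C_S(V_R)$, that is, $R=\C_S(V_R)$. Moreover, every $T$ as above is a Sylow subgroup of $\Gamma_0T$, and so $\N_\Gamma(\Gamma_0T)=\Gamma_0\N_\Gamma(T)\le\Gamma_1$. Therefore $\Gamma_1/\Gamma_0$ is strongly $2$-embedded in $\Gamma/\Gamma_0\le\GL(3,2)$. This gives $\Gamma/\Gamma_0\cong S_3$ (compare Lemma~2.6 in \cite{Sambale}), and $R\in\cR$. Contradiction.
\end{proof}

\begin{Lemma}\label{contain}
Let $S$ be a $2$-group of $2$-rank $3$ with $r(S)\ge5$, and let $C_2^3\cong E\unlhd S$. Let $R\le S$ with $\C_S(V_R)=R$. Suppose that some group $\Gamma$ with $\Aut_S(R)\le\Gamma\le\Aut(R)$ induces $S_3$ on $V_R$. Then $V_R\le E\le R$.
\end{Lemma}
\begin{proof}
Set $V:=V_R$ and $N:=\N_S(R)=\N_S(V)$. It suffices to show $E\le R$, so assume the contrary. Then there is an element $e\in\N_E(R)\setminus R$, and $N=R\gen{e}$ because $|N:R|\le2$. The odd part of a suitable product of two conjugates of $e$ in $\Gamma$ is an automorphism $\alpha$ which is inverted by $e$ and has order $3$ on $V$. Let $V_0:=[V,\alpha]\cong C_2^2$, $\gen{z}:=[V_0,e]$ and $E_0:=E\cap R$. Then $z\in E_0$, $|E_0|\le4$ and $[R,e]\le E_0$.

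Since $[E_0,R]\le\gen{z}$, we have $[E_0,E_0^\alpha]\le\gen{z}\cap\gen{z^\alpha}=1$. The elementary abelian group $VE_0$ equals $V$ or has order $8$, so in both cases it is $\alpha$-invariant. Now $e$ centralizes $R/VE_0$, and hence so does $\alpha$. It follows that $[R,\alpha]=V_0$ and $R=V_0\times K$ where $K:=\C_R(\alpha)\unlhd N$. Here $K$ is cyclic or quaternion, and $V=\Omega(R)$.

Suppose that $N<S$, and take $g\in\N_S(N)\setminus N$. Then $V\ne V^g\le N$, and we find $f\in V^g\setminus R$. As $f$ centralizes $R^g$, its conjugacy class in $N$ is $\{f,fz\}$. Hence $[K,f]\le K\cap\gen{z}=1$ and $N=V_0\gen{f}\times K\cong D_8\times K$. The involutions in $N\setminus R$ generate $\gen{f,z}\Omega(K)$, and by comparing orders this group is $V^g$. So $V^g$ contains both $e$ and $E\cap V\le\C_V(e)=\gen{z}\Omega(K)$. This contradicts $|E\cap V^g|=|E\cap V|$.

Therefore $S=N$. A subgroup $H$ of $R$ can be generated by four elements. If $H\le S$ is not contained in $R$, then $H/(H\cap V_0)$ has three generators, and $H\cap V_0$ is cyclic modulo $H'$. Thus $r(S)\le4$. Contradiction.
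\end{proof}

\begin{Proposition}\label{fourgroup}
Let $\cF$ be a fusion system on a $2$-group $S$ of $2$-rank $3$ such that $\pcore_2(\cF)=1$ and $r(S)\ge5$. Then there is an $\Aut_\cF(S)$-invariant four-subgroup $U$ such that $P:=\C_S(U)$ has the following properties:
\begin{enumerate}[(i)]
\item $P$ is essential of index $2$ in $S$, $V_P=U$, and $\Aut_\cF(P)$ induces $S_3$ on $U$.
\item $V_S=\gen{z}$ for some $z\in U$, and $\cF$ is generated by $\C_\cF(z)$ and $\Aut_\cF(P)$.
\item There is a normal subgroup $E\cong C_2^3$ of $S$ such that $U<E$ and $[E,P]=U$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Choose $E$ by Theorem~\ref{macw}, and let $R\in\cR$. By Lemma~\ref{contain} we have $V_R\le E\le R$. If $V_R=E$, then $R=\C_S(E)$ is normal and hence of index $2$ in $S$.

Now let $|V_R|=4$, so that $1\ne[E,R]\le V_R$. Assume that $[E,R]=\gen{v}$ has order $2$, and take $\gamma\in\Aut_\cF(R)$ with $v^\gamma\ne v$. Then $[E,E^\gamma]\le\gen{v}\cap\gen{v^\gamma}=1$. This gives $E^\gamma=E$ and the contradiction $v^\gamma=v$. Hence $[E,R]=V_R$, and $\Aut_R(E)$ is a four-group with fixed space $V_R$. It has index at most $2$ in $\Aut_S(E)$, so $V_R\unlhd S$. Consequently $V_R=[E,S]$ and $|S:R|=2$.

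The order of $\Aut_S(E)$ decides which case occurs, and in both cases $R$ is determined by $E$. So $|\cR|\le1$. We apply Lemma~\ref{gen}. If $\cR=\varnothing$, then $V_S$ is strongly closed. If $\cR=\{R\}$ with $V_R=E$, then $\C_E(\Aut_\cF(R))$ is a strongly closed subgroup of order $2$ of $V_S$. Both contradict (F3). Thus $\cR=\{P\}$ where $U:=V_P$ has order $4$. Finally $V_S=\C_U(S)$ has order $2$, and the claims follow.
\end{proof}

Next we replace $\Aut_\cF(P)$ by a more convenient group.

\begin{Proposition}\label{model}
In the situation of Proposition~\ref{fourgroup} there is a group $G\ge S$ such that $P\unlhd G$, $\Aut_G(P)\le\Aut_\cF(P)$, and $G/P\cong S_3$ acts faithfully on $U$. Moreover, $E$ can be chosen normal in $G$.
\end{Proposition}
\begin{proof}
By the Model Theorem (Theorem~III.5.10 in \cite{AKO}), $\N_\cF(P)$ is the fusion system of a group $G_0$ with $P\unlhd G_0$ and $\C_{G_0}(P)\le P$. Considering the dihedral groups generated by two involutions of $G_0/P$, we find a $3$-element $\alpha$ which acts nontrivially on $U$ and is inverted modulo $P$ by $S/P$. Let $G:=S\gen{\alpha}$.

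Suppose that $\alpha^3\ne1$, and let $\beta\in\gen{\alpha^3}$ have order $3$. Then $\beta$ centralizes $U$. Let $H\le P$ be a minimal $\alpha$-invariant subgroup which is not centralized by $\beta$. By Theorem~5.3.7 in \cite{Gorenstein}, $H'$ is elementary abelian and centralized by $H$ and $\beta$, while $H/H'$ is a faithful irreducible $\mathbb{F}_2\gen{\alpha}$-module. Its dimension is at least $6$, and $\beta$ has no nontrivial fixed point on it. If $h\in H\setminus H'$ were an involution, then $hh^\beta\in h^{\beta^2}H'$ would be an involution too, and $\gen{h,h^\beta}U\cong C_2^4$. So the squaring map $H/H'\to H'$ has no nontrivial zero, which forces $|H'|=8$. Since $H'\le P'\le\C_S(E)$, we get $H'=E$. In particular $E\unlhd G$ and $H\le\C_P(E)$. By Chevalley--Warning again, there exists $h\in H\setminus E$ with $h^2\in U$.

Let $Y/E$ be a minimal normal subgroup of $G/E$ inside $\C_P(E)/E$. It is centralized by $P$. Hence squaring defines a map
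\begin{equation}\label{square}
Y/E\to\C_E(P)=U
\end{equation}
without nontrivial zeros. It follows that $|Y/E|\le16$, and $\beta$ centralizes $Y$. Then $H=[H,\beta]$ centralizes $Y$ as well, and $h\notin Y$. The map \eqref{square} is onto, because it commutes with $\alpha$. Choosing $y\in Y$ with $y^2=h^2$, we obtain an involution $hy\in\C_S(E)\setminus E$. This contradiction shows $\alpha^3=1$.

Now assume $E^\alpha\ne E$. Let $e\in E\setminus U$ and $c:=ee^\alpha e^{\alpha^2}$. The cosets $eU$, $e^\alpha U$ and $e^{\alpha^2}U$ are central in $P/U$ and permuted by $G$. With $w:=[e,e^\alpha]\in U$ we get $c^2=ww^\alpha w^{\alpha^2}=1$. Also $c\notin U$, since otherwise $EE^\alpha\cong C_2^4$. Thus $C_2^3\cong U\gen{c}\unlhd G$. As $V_P=U$, the $\alpha$-invariant subgroup $[U\gen{c},P]$ of $U$ is nontrivial and therefore equal to $U$. So we may replace $E$ by $U\gen{c}$.
\end{proof}

\section{Groups of $2$-rank $3$}

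Until the end of Section~\ref{nonab} we assume that $\cF$ is a fusion system on a $2$-group $S$ of $2$-rank $3$ such that
\[\pcore_2(\cF)=1,\qquad r(S)\ge5,\qquad|S|\ge2^{10}.\]
Our goal is a contradiction. We keep $z$, $U$, $E$, $P$ and $G$ from Propositions~\ref{fourgroup} and \ref{model}, and we set $C:=\C_S(E)\unlhd G$. Then $G/C\cong S_4$ is the full stabilizer of $U$ in $\Aut(E)$. In particular $S/C\cong D_8$ and $|C|\ge2^7$. Observe that $E\setminus U$ is a single conjugacy class of $P$, and that $G$ fixes no nontrivial element of $C$.

The chief factors of $G$ inside $P$ are irreducible $S_3$-modules, so they have order $2$ or $4$. We fix a chief factor $Y/E$ inside $C$. The map \eqref{square} shows that $|Y/E|=4$. Then $|Y'|\le2$, and so $Y$ is abelian. Define $Y_0\unlhd S$ by $Y_0/E:=\C_{Y/E}(S)=[Y/E,S]$.

To every involution $t\in S\setminus P$ we attach the following notation. Choose an element $\alpha\in G$ of order $3$ which is inverted by $t$. Then
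\[Y=A\times\gen{c}\qquad\text{where}\qquad A:=[Y,\alpha]\cong C_4^2,\quad\gen{c}:=\C_E(\alpha).\]
Choose $a\in A\setminus Y_0$, so that $A=\gen{a}\times\gen{a^t}$, and let
\[u:=a^2\in U\setminus\gen{z},\qquad\zeta:=aa^t,\qquad\eta:=a^{-1}a^t.\]
Then $t$ centralizes $\zeta$ and $c$, and inverts $\eta$. Moreover,
\[\zeta^2=\eta^2=z,\qquad\zeta=\eta u,\qquad t^a=t\eta^{-1},\qquad[E,t]=\gen{z},\qquad Y_0=E\gen{\zeta}.\]

\begin{Lemma}\label{fpf}
Let $t\in S\setminus P$ be an involution, and let $U\le B\le P$ be $\gen{\alpha,t}$-invariant with $\C_B(\alpha)=1$. Then the following holds:
\begin{enumerate}[(i)]
\item $\Omega(B)=U$.
\item If $B/U$ is elementary abelian, then $|B|\le16$.
\item If $A\le B$ and $|B|=64$, then $B\cong C_8^2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $\alpha$ is fixed point free of order $3$, every $b\in B$ commutes with $b^\alpha$ and satisfies $bb^\alpha b^{\alpha^2}=1$. An involution $b\notin U$ would give $\gen{b,b^\alpha}U\cong C_2^4$. This proves (i).

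If (ii) fails, there are $b_1,b_2\in B$ whose images generate a four-subgroup of $\C_{B/U}(t)$. By (i), $b_1^2=b_2^2=(b_1b_2)^2=z$, and so $[b_1,b_2]=z$. Let $w:=[b_1,b_2^\alpha]$. From $[b_1b_2,(b_1b_2)^\alpha]=1$ we get $w=[b_1^\alpha,b_2]$. Hence
\[w^\alpha=[b_1^\alpha,b_2^{\alpha^2}]=[b_1^\alpha,b_2][b_1^\alpha,b_2^\alpha]=wz^\alpha,\]
i.\,e. $w=z^{\alpha^2}$. But then $(b_1b_2^\alpha)^2=zz^\alpha w=1$, although $b_1b_2^\alpha\notin U$. This contradicts (i).

In (iii) we have $U\le\Phi(B)$, and so $|B:\Phi(B)|=4$ by (ii). Thus $B'/[B',B]$ is cyclic. As $\alpha$ acts fixed point freely on it, $B$ is abelian and hence homocyclic.
\end{proof}

The assumption on $|S|$ enters the proof through the next lemma.

\begin{Lemma}\label{roots}
Let $t\in S\setminus P$ be an involution. Then the following holds:
\begin{enumerate}[(i)]
\item There is an element $g\in\C_S(Y)$ such that $[g,t]$ has order $8$.
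\item Either $\zeta$ is a square in $\C_S(t)$, or $c$ is a square in $\C_S(t)$ and $tc\in t^S$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $C$ contains a subgroup $B$ as in Lemma~\ref{fpf}(iii). Then $a=b^2$ for some $b\in B$, and we are done with $g:=b$ and $\zeta=(bb^t)^2$. So we assume that there is no such subgroup.

Let $Y_2/Y$ be a chief factor of $G$ inside $C$. For $y\in Y_2$ and $x\in Y$ the commutator $[x,y]$ is fixed by $P$, so it lies in $U$. In particular $A\unlhd Y_2$. If we identify $Y/E$ with $U$ by squaring, then $x\mapsto[x,y]$ becomes an element $\phi_y\in\End(U)$, and $y\mapsto\phi_y$ induces a $G$-homomorphism $Y_2/Y\to\End(U)$. Notice that $[\End(U),\alpha]$ consists of $0$ and the three involutions of $\Aut(U)$.

Assume that $|Y_2/Y|=4$. Then $Y_2/A$ is isomorphic to $C_2^3$ or $Q_8$. In the first case the preimage of $[Y_2/A,\alpha]$ is a subgroup of the excluded kind. In the second case $Y\not\le\Z(Y_2)$, since otherwise $|Y_2'|=2$. So $\phi_y$ is an involution for $y\in Y_2\setminus Y$. It follows that $y^2\in\C_Y(y)\cap cA=E\setminus U$. As $1+\phi_y$ has rank $1$, the elements of $yY$ have only two different squares. This is impossible, because $yY$ is $P$-invariant.

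Hence $|Y_2/Y|=2$, and $\C_{Y_2}(\alpha)=\gen{k}$ with $k^2=c$. Since $\phi_k$ is fixed by $G$, we have $\phi_k\in\{0,1\}$. If $\phi_k=1$, all elements of $kY$ have square $c$, which is again impossible. Therefore $Y_2=A\times\gen{k}\cong C_4^3$, and squaring identifies $Y_2/E$ with $E$.

Since $|C|\ge2^7$, there is a further chief factor $Y_3/Y_2$ inside $C$. As before, commutation with $y\in Y_3$ defines $\psi_y\in\Hom(Y_2/E,E)=\End(E)$. This map commutes with $P$, and so
\[\psi_y\in\End_P(E)=\gen{1}\oplus\Hom(E/U,U).\]
Assume that $|Y_3/Y_2|=2$, and let $y\in Y_3\setminus Y_2$. Then $\psi_y\in\{0,1\}$. If $\psi_y=0$, then $Y_3\cong C_8\times C_4^2$ has exactly one nontrivial fourth power. If $\psi_y=1$, all elements of $yY_2$ have the same nontrivial square. In both cases $G$ fixes a nontrivial element of $C$. Thus $|Y_3/Y_2|=4$, and the action of $\alpha$ shows that $\psi_y\in\Hom(E/U,U)$ for all $y\in Y_3$. This means $Y\le\Z(Y_3)$ and $[k,Y_3]\le U$.

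Let $B:=A[Y_3,\alpha]$. The image of $\gen{k}$ is central of index $4$ in $Y_3/A$. Hence $B/A$ is a four-group or a quaternion group of order $8$, and by our assumption the latter holds. Then $B\cap Y_2=Y$ and $B'=\gen{c}$. In particular $B$ is not normal in $P$. So there are $y\in B\setminus Y$ and $h\in P$ with $y^h\in ykY$. This implies $(y^2)^h\in y^2cU$, and therefore $y^2\notin E$. Applying $\alpha$, we see that all elements of $B\setminus Y$ have order $8$. Now (i) holds for every $g\in B$ such that $gY$ is not fixed by $t$.

Finally choose $y\in B\setminus Y$ such that $yY$ is fixed by $t$. Then $y^2\in c\zeta U$. Since $t$ induces an outer automorphism of order $2$ on $B/A$, it inverts $yA$. Hence $t^y\in tcA$. The involutions in $tcA$ form the $A$-class $tc\gen{\eta}$. After multiplying $y$ by an element of $A$, we may therefore assume $t^y=tc$. If $t$ centralizes $k$, the second alternative in (ii) holds. Otherwise $t^k=tc$. Then $yk\in\C_S(t)$ and $(yk)^2\in\zeta U\cap\C_S(t)=\{\zeta,\zeta^{-1}\}$.
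\end{proof}

We return to the fusion system. Let $\cC:=\C_\cF(z)$, and let $\cU$ be the set of $\cC$-conjugates of $U$. All of them contain $z$.

\begin{Lemma}\label{choice}
There is a subgroup $W\in\cU\setminus\{U\}$ such that
\[R:=\N_S(W),\qquad\cW:=\{W_1\in\cU:W_1\unlhd R\},\qquad\Gamma:=\Aut_\cC(R)\]
have the following properties:
\begin{enumerate}[(i)]
\item $R<S$ is fully $\cC$-normalized, $U\in\cW$, and $\N_S(W_1)=R$ for all $W_1\in\cW\setminus\{U\}$.
\item $\Gamma$ is transitive on $\cW$.
\item If $[U,W]=1$, then $[U,W_1]=1$ for all $W_1\in\cU$ with $\lvert\N_S(W_1)\rvert\ge|R|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $T$ be $\cC$-essential. Then $U$ normalizes $T$ and centralizes $T/\gen{z}$. Hence $\Aut_U(T)\le\pcore_2(\Aut_\cC(T))=\Inn(T)$ and $U\le T$. If $\cU=\{U\}$, it follows from (F1) and Proposition~\ref{fourgroup}(ii) that $U$ is strongly closed in $\cF$, against (F3).

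So we can choose $W\in\cU\setminus\{U\}$ with $|R|$ maximal, and if possible such that $[U,W]\ne1$. Then (iii) holds. Since $[U,S]=\gen{z}$, we have $U\le R$. Since $U$ is $\Aut_\cF(S)$-invariant, (F2) gives $R<S$. By maximality, a $\cC$-morphism fixes $U$ whenever its domain contains $U$ and has order greater than $|R|$. In particular, by (F2) we may move $R$ to a fully normalized subgroup while fixing $U$. This yields (i).

Let $W_1\in\cW$. By (F2) there are $\cC$-morphisms $\phi\colon R\to S$ and $\chi\colon\N_S(R^\phi)\to S$ with $W_1^\phi=U$ and $R^{\phi\chi}=R$. As $\chi$ fixes $U$, the automorphism $\phi\chi\in\Gamma$ maps $W_1$ to $U$.
\end{proof}

We fix this notation, and we let $Q$ be the subgroup generated by the members of $\cW$. By (ii) and (iii), $Q$ is abelian if and only if $[U,W]=1$. We will use repeatedly that in a $2$-group every square centralizes every normal four-subgroup.

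\subsection{The case $Q$ abelian}

Here $Q\cong C_2^3$. Since $\N_S(R)$ moves $W$, the set $\cW$ consists of all three four-subgroups of $Q$ which contain $z$, and $\lvert\N_S(R):R\rvert=2$.

We start with the configuration which occurs in the O'Nan group. For finite groups it was analyzed in \cite{Alperin,ONan}, and the description of $C$ below goes back to Alperin.

\begin{Proposition}\label{QE}
We have $Q\ne E$.
\end{Proposition}
\begin{proof}
Assume $Q=E$. Then $\Aut_\cF(E)$ properly contains the stabilizer of $U$, and so $\Aut_\cF(E)=\Aut(E)\cong\GL(3,2)$. By the extension axiom, $\Aut_\cF(C)$ maps onto $\Aut(E)$. Since $E$ is not strongly closed, $z$ has an $\cF$-conjugate outside $C$. All involutions of $\GL(3,2)$ are conjugate. So by the extension axiom again, every involution of $S/C$ is the image of an $\cF$-conjugate of $z$.

In particular $S\setminus P$ contains an involution, and $C$ has exponent at least $8$ by Lemma~\ref{roots}(i). By Higman \cite{Higman}, a nonabelian $2$-group with more than one involution has exponent $4$ if a cyclic group of automorphisms is transitive on its involutions. Hence $C$ is abelian, and $C\cong C_{2^m}^3$ with $m\ge3$. The kernel of $\Aut_\cF(C)\to\Aut(E)$ is a normal $2$-subgroup. So it lies in $\Aut_S(C)$ and is trivial.

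Thus $C$ is a lift of the natural $\GL(3,2)$-module $E$ to $\mathbb{Z}/2^m\mathbb{Z}$. The module $\End(E)$ is the direct sum of the trivial module and the Steinberg module. Hence $\operatorname{H}^1(\GL(3,2),\End(E))=0$, and the lift is unique up to isomorphism. Since $\sqrt{-7}\in\mathbb{Z}_2$, it follows that $C\cong\Lambda/2^m\Lambda$ for a $\mathbb{Z}_2$-lattice $\Lambda$ affording an irreducible character of degree $3$. Involutions have trace $-1$ on $\Lambda$. So each of them inverts a subgroup $C_{2^m}^2$ of $C$, and the sum of the elements of a four-subgroup annihilates $\Lambda$. The latter implies:
\begin{equation}\label{nofix}
\text{no four-subgroup of $S/C$ centralizes an element of order $8$ in $C$.}
\end{equation}

Choose an $\cF$-conjugate $s$ of $z$ with $\C_E(s)=U$ and $[E,s]=\gen{z}$. Take $x\in C$ with $x^{2^{m-1}}\notin U$, and set $y:=xx^s\in\C_C(s)$. Then $y^{2^{m-1}}=z$. By (F2), some morphism $\C_S(s)\to S$ maps $s$ to $z$. It maps $z$ into $C$, because $S/C$ has exponent $4$. Hence $W_1:=\gen{z,s}$ is $\cF$-conjugate to a subgroup of $E$, and thus to $U$.

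Let $\psi\colon\N_S(W_1)\to S$ be a morphism with $W_1^\psi=U$. Its domain contains $E\gen{y}$, and we have $U^\psi\le P$ and $E^\psi\not\le P$. Suppose that $U^\psi\not\le E$. Then $E^\psi C/C$ is a four-group, which is selfcentralizing in $S/C$. So $y^\psi e\in C$ for some $e\in E^\psi$. This element has order $2^m$ and commutes with $E^\psi$, contrary to \eqref{nofix}.

Therefore $\psi$ maps $V:=U\gen{s}$ onto $E$. By (F2) there is a morphism $\chi\colon\N_S(V)\to S$ with $V^\chi=E$. The subgroup $C_{2^m}^2$ inverted by $s$ contains $\C_E(s)=U$. Hence every element of $U$ has the form $[x_1,s]$ with $x_1\in C$, and $\N_C(V)$ induces a four-group on $V$. Consequently $\N_C(V)^\chi$ induces a four-group on $E$ and centralizes $y^\chi\in C$. This contradicts \eqref{nofix}.
\end{proof}

\begin{Proposition}\label{Qnonab}
The group $Q$ is nonabelian.
\end{Proposition}
\begin{proof}
Assume that $Q$ is abelian, and write $W=\gen{z,s}$. By Proposition~\ref{QE}, $s\in P\setminus C$ and $\C_E(Q)=U$. Suppose first that $R\le P$. Then $Q=V_R$ and $\C_S(Q)=R$. The group induced by $\Gamma$ on $Q$ fixes $z$, is transitive on $\cW$ and has a Sylow $2$-subgroup of order $2$. So it is $S_3$, and Lemma~\ref{contain} gives the contradiction $Q=E$. Hence $R\not\le P$. Since $R$ normalizes the subgroup $[E,s]<U$, we obtain $[E,s]=\gen{z}$ and $E\le R$.

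Choose $\gamma\in\Gamma$ with $U^\gamma=W$, and set $F:=E^\gamma\unlhd R$. Then $\C_F(Q)=W$. As $E\cap F$ centralizes $Q=UW$, we get $E\cap F=\gen{z}$. Commutation now defines a nondegenerate $R$-invariant pairing $E/\gen{z}\times F/\gen{z}\to\gen{z}$. Let $M:=\C_S(E/\gen{z})$, a subgroup of index $2$ in $S$. Then
\[R_0:=R\cap M=\C_R(F/\gen{z})=R_0^\gamma.\]
We claim:
\begin{equation}\label{grow}
\text{if $t\in R_0\setminus P$ is an involution with $\gen{z,t}\unlhd R_0$, then $\N_S(\gen{z,t})>R_0$.}
\end{equation}
To see this, use the notation attached to $t$. Since $s^t\in s\gen{z}$ and $[a,s]\in E$, we have
\[[\zeta,s]=[a,s][a,s]^t\in\gen{z}.\]
Hence $Y_0\le R$, and $Y$ normalizes $R$. On the other hand $a\notin R$, since otherwise $u=a^2$ would be a square in $R_0$ and would centralize $t$. So $W^a$ is the third member of $\cW$. This gives $[a,s]\in U\setminus\gen{z}$ and $[\zeta,s]=z$. Also $[c,s]=z$. Thus neither $\zeta$ nor $c$ is a square in $R$, and \eqref{grow} follows from Lemma~\ref{roots}(ii).

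Now let $t\in F\setminus W$. Then \eqref{grow} applies to $t$, and $M=C\gen{s,t}=CR_0$. The group $\N_S(\gen{z,t})$ normalizes both $U$ and $\C_E(t)$, so it lies in $M$. Hence there is an element $g\in C\setminus R_0$ which normalizes $R_0$ and $\gen{z,t}$. Since $g\notin R$, the element $w:=ss^g$ lies in $C\setminus\gen{z}$. If $s$ and $s^g$ commute, then $w$ is an involution which centralizes $s$ and $t$. But then $w\in\C_E(F)=\gen{z}$.

Therefore $[W,W^g]\ne1$ and $W^g\unlhd R_0$. It follows that $W_1:=W^{g\gamma^{-1}}\in\cU$ is normal in $R_0$ and does not commute with $U$. By \eqref{grow} we have $\lvert\N_S(W_1)\rvert\ge2|R_0|\ge|R|$. This contradicts Lemma~\ref{choice}(iii).
\end{proof}

\subsection{The case $Q$ nonabelian}\label{nonab}

Now $W=\gen{z,t}$ for an involution $t\in S\setminus P$, and we use the notation attached to $t$. Since $Y_0\le R$, the element $a$ normalizes $R$. Hence $W^a=\gen{z,t\eta}\in\cW$. In particular $a\notin R$ and $\zeta\in Q$.

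\begin{Lemma}\label{three}
We have $\cW=\{U,W,W^a\}$.
\end{Lemma}
\begin{proof}
Suppose that the second alternative in Lemma~\ref{roots}(ii) holds. As $R$ normalizes $\C_E(t)=\gen{z,c}$, we get $\gen{z,tc}\in\cW$. Then $E\le Q$, and $c\in\Z(Q)$ because $c$ is a square in $R$. Take $\gamma\in\Gamma$ with $W^\gamma=U$. The involution $c^\gamma\in\Z(Q)$ lies in $E$. So $\gen{z,tc}^\gamma$ is a member of $\cW\setminus\{U\}$ inside $E$. It is normalized by $a$, contrary to Lemma~\ref{choice}(i). Therefore $\zeta$ is a square in $R$, and $\zeta\in\Z(Q)$.

Since $utt^a\in\gen{\zeta}$ and $Q'=\gen{z}$, every element of $Q$ commutes with one of $u$, $t$ and $t^a$. So if $|\cW|>3$, two distinct members of $\cW$ commute. By transitivity we then find $\gen{z,s}\in\cW\setminus\{U\}$ with $s\in P$. Write $s^a=se$. Here $e\in E\setminus\gen{z}$, because $a\notin R$. From $t^a\in tu\gen{\zeta}$ and $se\in P\cap Q$ we obtain
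\[[s,t]=[s^a,t^a]=[se,t].\]
Hence $e$ commutes with $t$, and $E=U\gen{e}$. As $s$ and $se$ are involutions, $s$ commutes with $e$. This gives $s\in E$ and the contradiction $e=1$.
\end{proof}

\begin{Lemma}\label{dihedral}
Let $S_1:=\N_S(\gen{\eta})$. Then $\Delta:=\gen{t^{S_1}}$ is dihedral, and $\Delta\cap P$ is cyclic of order at least $8$.
\end{Lemma}
\begin{proof}
The group $D:=WW^a=\gen{t,\eta}\cong D_8$ is normalized by $R$ and $a$. So $\N_S(D)\le S_1$, and $D$ is generated by the conjugates of $t$ under $\N_S(D)$. Choose $H$ maximal such that $\N_S(D)\le H\le S_1$ and $\gen{t^H}$ is dihedral. A conjugacy class which generates this group must contain all its noncentral involutions. Hence $t^H=t\gen{x}$ for some $x\in P$ with $\eta\in\gen{x}$.

Suppose that $H<S_1$. Take $g\in\N_{S_1}(H)\setminus H$ with $g^2\in H$, and let $y:=x^g$. The $H$-classes $t^H$ and $t^{Hg}=t^g\gen{y}$ are disjoint, since $\C_S(t)\le R\le H$. So the normal subgroups $\gen{t^H}$ and $\gen{t^{Hg}}$ of $H$ intersect in $\gen{x}\cap\gen{y}$. For $s\in t^{Hg}$ this intersection contains $[t,s]=(ts)^2$. If $(ts)^2$ generates $\gen{y}$, then $\gen{t^{H\gen{g}}}=\gen{t,s}$ is dihedral, against the choice of $H$. Thus $(ts)^2\in\gen{y^2}$.

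The involution $t$ normalizes $\gen{y}$ and inverts $\eta\in\gen{y}$. Hence it inverts $y$ modulo $\gen{z}$, and
\[(tsy^j)^2\equiv(ts)^2y^{2j}\pmod{\gen{z}}\]
for all $j$. It follows that $R\cap t^{Hg}$ is a single coset of $\gen{\eta}$. Exactly two of its elements commute with $t$, say $s$ and $sz$. Since $\C_S(t)\unlhd R$, we conclude that $\gen{z,s}\unlhd R$. Now Lemma~\ref{three} yields the contradiction $s\in t\gen{\eta}\subseteq t^H$.

So $H=S_1$ and $\Delta\cap P=\gen{x}$. By Lemma~\ref{roots}(i), this group contains an element $[g,t]=t^gt$ of order $8$.
\end{proof}

\begin{Lemma}\label{Anormal}
We have $[t,t^g]\in\gen{z}$ for all $g\in P\setminus S_1$. Moreover, $A\unlhd G$.
\end{Lemma}
\begin{proof}
The normal subgroup $\C_S(Y_0/\gen{z})$ of $S$ contains $t$ and lies in $S_1$. So it contains and normalizes every conjugate of $\Delta$. Let $g\in P\setminus S_1$. Since $\C_S(t)\le S_1$, the sets $t^{S_1}$ and $t^{S_1g}$ are disjoint. Since also $\gen{\eta}\ne\gen{\eta^g}$, we obtain $[\Delta,\Delta^g]\le\Delta\cap\Delta^g=\gen{z}$. This proves the first claim.

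By Lemma~\ref{dihedral}, $\eta^g$ is a square in $\Delta^g$, and therefore it commutes with $t$. The cyclic subgroups of order $4$ in $Y_0$ are generated by $\eta$, $\eta c$, $\zeta$ and $\zeta c$, and $t$ inverts the first two. So the $P$-orbit of $\gen{\eta}$ has length at most $2$ and avoids $\gen{\eta c}$. If the orbit is $\{\gen{\eta},\gen{\zeta c}\}$, then every element of $P\setminus S_1$ fixes the coset $\eta\zeta c\gen{z}=uc\gen{z}$. These elements generate $P$, and this contradicts $[E,P]=U$. Hence $\eta^P\subseteq\eta U$, and $A=U\gen{\eta,\eta^\alpha}$ is normal in $P\gen{\alpha,t}=G$.
\end{proof}

The next result is the desired contradiction.

\begin{Proposition}\label{final}
We have $r(S)\le4$.
\end{Proposition}
\begin{proof}
Let $P_0:=\C_P(A)\unlhd G$. For $g\in P$ define $\phi_g\in\End(U)$ by $x^2\mapsto[x,g]$ for $x\in A$. This embeds $P/P_0$ in $\End(U)$ as a $G$-module.

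\textbf{Case~1:} $\alpha$ acts nontrivially on $P/P_0$.\\
Then the image of $P$ contains $[\End(U),\alpha]=\{0,\sigma_0,\sigma_1,\sigma_2\}$, where $\sigma_j$ is induced by $t^{\alpha^j}$. Let $g\in P$ be any element with $\phi_g=\sigma_1$. Then $[\eta,g]=z^{\sigma_1}\notin\gen{z}$, so $g\notin S_1$. With Lemma~\ref{Anormal} we get
\begin{equation}\label{rel}
(tt^g)^2\in\gen{z},\qquad\phi_{tt^g}=\sigma_2+\sigma_1=\sigma_0.
\end{equation}
Hence one of the elements $tt^g$ and $tt^gu$ commutes with $t$. Call it $l$. Since $\phi_{l^\alpha}=\sigma_1$, we may replace $g$ by $l^\alpha$. Then \eqref{rel} still holds, and in addition $g$ commutes with $t^\alpha$. The involutions $t_1:=t$, $t_2:=t^\alpha$ and $t_3:=t^g$ now satisfy
\[(t_1t_2)^3=(t_2t_3)^3=1,\qquad(t_1t_3)^2\in U.\]
So for $H:=U\gen{t_1,t_2,t_3}$ the group $H/U$ is a quotient of $S_4$. As $\alpha\in H$ and $t_1t_3\in P\setminus A$, we see that $(H\cap P)/U$ is a four-group different from $A/U$ on which $\alpha$ acts nontrivially. Recall that $A/U$ is central in $P/U$. Thus $B:=A(H\cap P)$ is $\gen{\alpha,t}$-invariant with $\C_B(\alpha)=1$ and $B/U\cong C_2^4$. By Lemma~\ref{fpf}(ii) this case cannot occur.

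\textbf{Case~2:} $\alpha$ acts trivially on $P/P_0$.\\
Since $P_0\le S_1$, the cyclic group $X:=\Delta\cap P_0$ is normal in $P_0\gen{t}$ and contains $[P_0,t]$. The normal subgroups $X$, $X^\alpha$ and $X^{\alpha^2}$ of $P_0$ have distinct involutions. Hence they generate an abelian $\gen{\alpha,t}$-invariant subgroup $L$. As $t$ centralizes $P_0/L$, so does $\alpha$. Consequently $B:=[P,\alpha]=[L,\alpha]$ is abelian and $\C_B(\alpha)=1$. By Lemma~\ref{fpf}(i), $B=\gen{b,b^\alpha}$ for some $b$.

We have $P=B\rtimes K$ with $K:=\C_P(\alpha)$. Since $U\times K$ has $2$-rank at most $3$, $c$ is the only involution of $K$. From $c\notin\Z(P)$ it follows that $K$ acts faithfully on $B$. Every automorphism of $B$ which commutes with $\alpha$ is a polynomial in $\alpha$. So $K$ is abelian and thus cyclic. Now $S$ has a subnormal series with four cyclic factors, and $r(S)\le4$.
\end{proof}

\subsection{The classification}

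The assumptions made at the beginning of this section are contradictory by Propositions~\ref{Qnonab} and \ref{final}. So we have proved the following.

\begin{Theorem}\label{bound}
Let $\cF$ be a fusion system on a $2$-group $S$ of $2$-rank $3$ such that $\pcore_2(\cF)=1$. Then $r(S)\le4$ or $|S|\le2^9$.
\end{Theorem}

This brings us to the main result. Parts (1) and (2) were obtained for simple systems in \cite{CG}.

\begin{Theorem}\label{main}
Let $\cF$ be a reduced fusion system on a nontrivial $2$-group $S$ of $2$-rank at most $3$. Then $\cF$ is isomorphic to the fusion system of one of the following groups:
\begin{enumerate}[(1)]
\item $\PSL(2,q)$ with $q\equiv\pm1\pmod 8$. Here $S$ is dihedral.
\item $\PSL(3,q)$ with $q$ odd. Here $S$ is semidihedral or $S\cong C_{2^k}\wr C_2$ for some $k\ge2$.
\item $G_2(q)$ with $q$ odd. Here $S\cong C_{2^k}^2\rtimes C_2^2$ for some $k\ge2$.
\item $M_{12}$. Here $|S|=2^6$.
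\item $\ON$. Here $|S|=2^9$.
\end{enumerate}
Conversely, all these fusion systems are simple. The $2$-rank is $3$ precisely in the last three cases.
\end{Theorem}
\begin{proof}
A direct factor of $\cF$ on a group of $2$-rank $1$ would have a central involution. Hence $\cF$ is indecomposable.

Suppose first that $r(S)\le4$. By Theorem~A in \cite{Oliver}, either one of (1)--(4) holds, or $S$ is one of the following: a Sylow $2$-subgroup of $\operatorname{PSp}(4,q)$ with $q$ odd, a wreath product $D_{2^k}\wr C_2$ or $SD_{2^k}\wr C_2$, or a group containing a Sylow $2$-subgroup of $\PSL(3,4)$. All of these contain $C_2^4$.

Now let $r(S)\ge5$. Then $S$ has $2$-rank $3$ by Theorem~\ref{macw}, and $|S|\le2^9$ by Theorem~\ref{bound}. By Theorem~A in \cite{AOVsmall}, a reduced indecomposable system on a nontrivial group of order at most $2^9$ is the fusion system of a simple group. According to \cite{Stroth,ONan}, the simple groups of $2$-rank $3$ are
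\[\PSL(2,8),\ \operatorname{Sz}(8),\ \operatorname{PSU}(3,8),\ J_1,\ {}^2G_2(3^{2n+1}),\ G_2(q),\ {}^3D_4(q),\ M_{12},\ \ON\]
with $q$ odd. In the first five cases $\Omega(S)$ is abelian and thus normal in $\cF$. In the next three cases $r(S)=4$. So (5) holds. For the converse see Theorem~A in \cite{OR}.
\end{proof}

\section{Applications}

Our first application concerns exotic systems which need not be reduced.

\begin{Theorem}
Let $\cF$ be an exotic fusion system on a $2$-group $S$ such that $\pcore_2(\cF)=1$. Then $S$ contains an elementary abelian subgroup of order $16$. In particular, the least $2$-rank of a $2$-group which carries a simple exotic fusion system is $4$.
\end{Theorem}
\begin{proof}
Since $\pcore_2(\cF)=1$, the reduction of $\cF$ in the sense of \cite{AOVtame} arises by applying $\pcore^2$ and $\pcore^{2'}$ alternately. So it is a reduced system on a subgroup of $S$. If $S$ has $2$-rank at most $3$, the reduction is realizable by Theorem~\ref{main}, and hence tame by \cite{BMOR}. By Theorem~A in \cite{AOVtame}, a system with tame reduction is realizable. Contradiction. The Benson--Solomon systems show that the bound is attained.
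\end{proof}

The classification also shows that there are very few reduced systems of each order.

\begin{Corollary}
Let $f(N)$ be the number of isomorphism classes of reduced fusion systems on groups of order $2^N$ and $2$-rank at most $3$. Then
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$N$&$1,2$&$3$&$4$&$6,9$&all other $N\ge5$\\\hline
$f(N)$&$0$&$1$&$2$&$4$&$3$
\end{tabular}
\end{center}
\end{Corollary}
\begin{proof}
In each of the cases (1)--(3) of Theorem~\ref{main} the system is determined by $S$ (Theorem~A in \cite{Oliver}). Dihedral groups contribute for $N\ge3$, semidihedral groups for $N\ge4$, wreath products for odd $N\ge5$, and $G_2(q)$ for even $N\ge6$. It remains to add $M_{12}$ and $\ON$. The systems of $M_{12}$ and $G_2(3)$ differ in the number of classes of involutions.
\end{proof}

Finally we record what Theorem~\ref{bound} says about groups. For simple groups this is contained in \cite{Stroth}, but the proof given here depends only on fusion.

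\begin{Corollary}
Let $H$ be a finite group with a Sylow $2$-subgroup $S$ of $2$-rank $3$. If $r(S)\ge5$ and $|S|\ge2^{10}$, then $S$ has a nontrivial abelian subgroup which is strongly closed with respect to $H$.
\end{Corollary}
\begin{proof}
Take $\Z(\pcore_2(\cF_S(H)))$.
\end{proof}

\end{document}
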